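# The $L^1$ extremal problem for entire functions on an arbitrary closed set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuditskii computed the least $L^1$ deviation of entire functions of given Martin type on a system of intervals, assuming the Widom condition and the Direct Cauchy Theorem. We prove an exact formula for every closed set of positive measure and every type, with neither assumption. For systems of intervals we express the deviation and the extremal functions through Green functions. An explicit example shows that without the Widom condition the deviation can be a step function of the type and need not be attained.

## 1. Known and new results

Let $E\subset\mathbb R$ be closed and of positive measure, with $0\notin E$. Put $\Omega=\mathbb C\setminus E$ and write $z=x+iy$.

Let $h$ be the symmetric Martin function of $\Omega$ at infinity. Thus $h\ge0$ is subharmonic in $\mathbb C$, harmonic in $\Omega$, and zero quasi-everywhere on $E$, with $h(\bar z)=h(z)$ and $h(0)=1$. Such a function exists and is unique [Be, Le].

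An entire function is of *Cartwright class* if it is of bounded type in both half-planes $\mathbb C_\pm$. Put
$$\sigma(F)=\limsup_{y\to\pm\infty}\frac{\log|F(iy)|}{h(iy)},\qquad \|F\|=\int_E|F(x)|\frac{dx}{|x|}.$$
For $\ell\ge0$, let $\mathcal C(\ell)$ consist of the Cartwright functions with $\sigma(F)\le\ell$ and $\|F\|<\infty$. The problem is to find
$$M(\ell)=\inf\{\|F\|:F\in\mathcal C(\ell),\ F(0)=1\},\qquad\inf\emptyset=\infty .$$

### Previous results

The polynomial problem was solved by Korkin and Zolotarev on one interval, and by Akhiezer and Krein on finitely many intervals [KN, Ch. VIII]. Peherstorfer [Pe] expressed the solution through orthogonal polynomials.

For entire functions, the best result I know is that of Yuditskii [Y1]. It assumes:

* **(Y1)** $E$ is a system of intervals, obtained from $(-\infty,-1]$ by removing gaps that accumulate only at $-\infty$.
* **(Y2)** $\Omega$ is of Widom type.

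His class $\mathcal B_E(\ell)$ consists of the entire functions of bounded characteristic in $\Omega$ with $\limsup_{x\to+\infty}\log|F(x)|/h(x)\le\ell$. Theorem 4(b) shows that under (Y1) and (Y2) his problem is the same as ours. For other sets we always use $\mathcal C(\ell)$.

If the Direct Cauchy Theorem (DCT) also holds, he proves [Y1, Theorem 5.5]
$$\tanh\frac{M(2\ell)}4=e^{-2\ell}\inf_{\nu^2=\chi}\frac{k^{\nu\xi_\ell^{-1}}(0)}{k^\nu(0)}.\tag{1}$$
Here $k^\alpha$ are character-automorphic reproducing kernels, and $\chi,\xi_\ell$ are the characters associated with the Green function and with $\ell h$. He also proves that DCT fails if and only if $M(0)<\infty$, and describes an extremal function for $\ell=0$ in that case [Y1, Theorem 6.1]. He names arbitrary closed sets as the ideal setting for the problem.

The later theory of the associated canonical systems in [Y2, BLY] assumes the Widom condition and DCT. Hardy spaces on Widom domains without DCT are studied in [VY1]. Alpan and Zinchenko [AZ] give asymptotic upper and lower bounds for $L^p$ extremal polynomials on compact sets. To my knowledge, no formula for $M(\ell)$ on unbounded sets was known for $\ell>0$ without DCT, or for non-Widom or Cantor-type sets.

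### The main theorem

Consider the Schwarz lemma problem
$$A(\ell)=\sup\{|f(0)|:f\text{ holomorphic in }\Omega,\ |f|\le e^{-\ell h}\},\qquad A(\ell+)=\lim_{t\downarrow\ell}A(t).$$

**Theorem 1.** *For every $E$ as above and every $\ell\ge0$,*
$$\boxed{\ \tanh\frac{M(\ell)}4=A(\ell+)\ }$$
*where $\tanh\infty=1$.*

Clearly $A(\ell)\le e^{-\ell}$ and $A(\ell+\ell')\ge A(\ell)A(\ell')$. Hence, for every $E$:

* $M(\ell)\le2\log\coth(\ell/2)$, with equality for a half-line.
* Either $M\equiv0$, or $M(\ell)>0$ for all $\ell$.
* If $M(0)=\infty$, then $\tanh(M(\ell)/4)=A(\ell)$ for all $\ell$.

### Structure of the solution

Let $\mathcal S$ be the set of holomorphic $f$ in $\Omega$ with $|f|<1$ and $f(\bar z)=\overline{f(z)}$. To $f\in\mathcal S$ we always attach
$$\tau(f)=\inf_\Omega\frac{-\log|f|}{h},\qquad\varphi=4\operatorname{artanh}f,\qquad g(x)=\frac1\pi\operatorname{Im}\varphi(x+i0).$$
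Then $|\operatorname{Im}\varphi|<\pi$, $|f|\le|\varphi|$, $|g|\le1$, and
$$\varphi(z)=\varphi(0)+\int_Eg(x)\Big(\frac1{x-z}-\frac1x\Big)dx.\tag{2}$$
Conversely, any real $\varphi(0)$ and real $g$ with $|g|\le1$ define $f=\tanh(\varphi/4)\in\mathcal S$.

A *Herglotz function* is holomorphic in $\mathbb C_+$ with nonnegative imaginary part. Call $(F,f)$ a *pair of level* $m>0$ if:

* $f\in\mathcal S$ and $\varphi(0)=m$;
* $F$ is real entire, $F(0)=1$, and $g=\operatorname{sgn}(xF(x))$ a.e. on $E$;
* $w=zF\varphi$ is a Herglotz function.

**Theorem 2.** *For every $m>0$ there is a pair of level $m$, and its second member $f_m$ is unique. The function $m\mapsto\tau(f_m)$ is nonincreasing, and*
$$M(\ell)=\inf\{m>0:\tau(f_m)\le\ell\}.$$
*If $0<M(\ell)<\infty$, every extremal function forms a pair with $f_{M(\ell)}$.*

Now let $E$ be unbounded and Dirichlet regular at its finite points. Let $G$ be the Green function of $\Omega$, $\omega$ the harmonic measure, and $\mu=\Delta h/2\pi$. Denote the gaps by $(a_j,b_j)$, with $0\in(a_0,b_0)$; infinite endpoints are allowed. Let $E_k$ be the part of $E$ between gap $0$ and gap $k$.

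A *divisor* is a sequence $D=(x_j)_{j\ge1}$ with $x_j\in[a_j,b_j]$. The two endpoints of a gap are identified, and contribute zero to all sums below. Call $(t,D)$, with $t\ge0$, a *solution of size* $s$ if
$$s=t+\sum_jG(x_j,0)<\infty,\qquad t\mu(E_k)+\sum_j\omega(x_j,E_k)=0\ \text{ in }\mathbb R/\mathbb Z\quad(k\ge1).\tag{3}$$
These Abel equations say that there is a single-valued holomorphic function $f_{t,D}$ in $\Omega$ with
$$|f_{t,D}|=\exp\Big(-th-\sum_jG(\cdot,x_j)\Big),\qquad f_{t,D}(0)=e^{-s}.$$

**Theorem 3.** *Let $E$ be an unbounded, locally finite union of nondegenerate closed intervals. For every $s\ge0$ there is exactly one solution $(t(s),D(s))$ of size $s$, and*
$$\tanh\frac{M(\ell)}4=\inf\{e^{-s}:t(s)\le\ell\}.$$
*Suppose $0<M(\ell)<\infty$. Define $s$ by $e^{-s}=\tanh(M(\ell)/4)$, and put $f=f_{t(s),D(s)}$. Every extremal function has the form*
$$F(z)=\frac{f(z)^{-1}-f(z)}{2\sinh s}\,R(z),\tag{4}$$
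$$R(z)=\frac1{\sqrt{(1-z/a_0)(1-z/b_0)}}\prod_{j\ge1}\frac{1-z/y_j}{\sqrt{(1-z/a_j)(1-z/b_j)}}.$$
*Here $z/\infty=0$, and $y_j=x_j$ if $x_j\in(a_j,b_j)$; otherwise $y_j\in[a_j,b_j]$ is arbitrary. If $t(s)\le\ell$, all these functions are extremal.*

Call an unbounded $E$ a *Widom set* if it is regular, including at $\infty$, and
$$W=\sum_{j\ge1}\max_{(a_j,b_j)}G(\cdot,0)<\infty.$$
Cantor-type sets are allowed. Conditions (Y1) and (Y2) give a Widom set: they force $G(x,0)\to0$ as $x\to-\infty$, so $\infty$ is regular.

**Theorem 4.** *Let $E$ be a Widom set.*

**(a)** *We have $e^{-\ell-W}\le\tanh(M(\ell)/4)\le e^{-\ell}$, and $M(\ell)$ is attained whenever it is finite.*

**(b)** *Every $F\in\mathcal C(\ell)$ has bounded characteristic in $\Omega$. Under (Y1), $\mathcal C(\ell)=\{F\in\mathcal B_E(\ell):\|F\|<\infty\}$.*

**(c)** *If $E$ is also as in Theorem 3, then, with or without DCT,*
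$$\tanh\frac{M(\ell)}4=\exp\Big(-\ell-\max_D\sum_jG(x_j,0)\Big),$$
*where $D$ runs over the divisors solving (3) with $t=\ell$. If $M(\ell)<\infty$, the extremal functions are exactly those given by (4).*

Under (Y1) and (Y2), Theorem 1 and [Y1, Theorem 6.1] show that DCT is equivalent to $A(0+)=1$. In that case the right side of (1) equals $A(2\ell)$.

**Sources of ideas.** The substitution $f=\tanh(\varphi/4)$ comes from Pommerenke's computation of the analytic capacity of linear sets [Po]. Pairs relax the functional equation of [Y1, §3], and (4) extends the formula found there for $\ell=0$. The uniqueness proof follows the idea of de Branges' ordering theorem [dB]. For divisors and $H^\infty$ extremal problems on finite-gap and DCT sets, see [Wi, CSYZ]. For their relation to reproducing kernels in the finite-gap case, see [EY].

## 2. Four lemmas

We use the following classical facts [dB].

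**(K)** The mean type $\limsup_{y\to+\infty}y^{-1}\log|U(iy)|$ of nonzero functions of bounded type is additive under products. It vanishes for Herglotz functions. By Krein's theorem, the exponential type of a Cartwright function is the larger of its two mean types. By Phragmén–Lindelöf, a Cartwright function bounded on $i\mathbb R$ is therefore constant.

**(B)** [dB, Lemma 8] If $U,V$ are entire of zero exponential type and $\min(|U(z)|,|V(z)|)\le C/|y|$, then $U\equiv0$ or $V\equiv0$.

If $v\ge0$ is superharmonic in $\mathbb C_+$ and $\operatorname{Im}z_0\ge2r$, then
$$\iint_{|z|<r,\ y>0}v\,dx\,dy\le C(r,z_0)\,v(z_0).\tag{5}$$
Indeed, $v(z_0)$ dominates the Poisson integral of $v$ over each horizontal line of height $y\in(0,r)$, and we integrate in $y$.

Combining (5) with the sub-mean value inequality, Harnack's inequality and scaling gives
$$\max_{|z|\le3r}h\le C_0h(ir)\tag{6}$$
with an absolute constant $C_0$. Since $h$ is subharmonic and nonconstant, it is unbounded. Hence $h(ir)\to\infty$.

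The first lemma is in the spirit of [Be]; see also [VY2].

**Lemma 1.** *Let $u\ge0$ be superharmonic in $\Omega$, with $u(\bar z)=u(z)$ and $\inf_\Omega u/h=0$. Then the area mean $a(r)$ of $u$ over $|z-ir|<r/4$ is $o(h(ir))$ as $r\to\infty$.*

*Proof.* We may assume $u>0$. The super-mean value inequality on discs of radius $r/2$ gives $u\ge a(r)/4$ on $|z-ir|\le r/4$. Comparing with $\log|(z+ir)/(z-ir)|$ in the rest of $\mathbb C_+$, and using symmetry, we obtain
$$u(z)\ge c\,a(r)|y|/r\qquad(z\in\Omega,\ |z|\le3r)$$
with an absolute $c>0$.

Fix $z_0=x_0+iy_0\in\Omega$ and let $r>|z_0|$. Put $B=C_0h(ir)$ and $Q=\{|x-x_0|<r,\ |y|<r\}$. The function
$$v=h-\frac{2B}{c\,a(r)}u-B\frac{(x-x_0)^2-y^2}{r^2}$$
is subharmonic in $Q\setminus E$. By (6),
$$v\le B\Big(1-\frac{2|y|}r-\frac{(x-x_0)^2-y^2}{r^2}\Big),$$
and the right side is nonpositive on $\partial Q$. Also $\limsup v\le0$ at quasi-every point of $E\cap Q$. The extended maximum principle gives $v\le0$.

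At $z_0$ this yields $a(r)/h(ir)\le(2C_0/c)\,u(z_0)/h(z_0)$. Let $r\to\infty$ and take the infimum over $z_0$. ∎

**Lemma 2.** *If $0\not\equiv f\in\mathcal S$, $F$ is entire, and $|Ff|\le C|z|/|y|$, then $\sigma(F)\le\tau(f)$.*

*Proof.* Lemma 1 applies to $u=-\log|f|-\tau(f)h$. Averaging $\log|F|$ over the discs $|z\mp ir|<r/4$ gives
$$\log|F(\pm ir)|\le O(1)+\tau(f)h(ir)+o(h(ir)).\qquad∎$$

**Lemma 3.** *Let $f_n$ be holomorphic in $\mathbb C\setminus\mathbb R$, symmetric and bounded by $1$, and let $f_n\to f\not\equiv0$ locally uniformly. If $F_n$ are entire and $|F_nf_n|\le C|z|/|y|$, then $(F_n)$ is locally bounded in $\mathbb C$.*

*Proof.* We have $\log^+|F_n|\le\log^+(C|z|/|y|)-\log|f_n|$. Apply (5) to $-\log|f_n|$, choosing $z_0$ with $f(z_0)\ne0$. The area integrals of $\log^+|F_n|$ over any fixed disc are then bounded. The sub-mean value inequality finishes the proof. ∎

For $f\in\mathcal S$ and a Cartwright function $F$ with $\|F\|<\infty$, put
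$$T(z)=\int_E\frac{F(x)g(x)}{x-z}dx,\qquad H=F\varphi-T.$$
For real $\lambda$ we have $|\lambda/(\lambda-z)|\le|z|/|y|$. With dominated convergence this gives
$$|T(z)|\le\|F\|\,|z|/|y|,\qquad T(iy)\to0\quad(y\to\pm\infty).\tag{7}$$

**Lemma 4.** *$H$ is a Cartwright function. It is constant if $F\varphi$ is bounded on $i\mathbb R$. If $F\in\mathcal C(\ell)$ and $\tau(f)>\ell$, then $H\equiv0$. In particular, in that case,*
$$F(0)\varphi(0)=\int_EFg\,\frac{dx}x.\tag{8}$$

*Proof.* By (2),
$$H(z)=F(z)\varphi(0)-\int_EFg\frac{dx}x-z\int_E\frac{F(x)-F(z)}{x-z}\,g(x)\frac{dx}x.\tag{9}$$
This is entire, since the last integrand is $O((1+|F(x)|)/x^2)$ locally uniformly in $z$.

In $\mathbb C_+$, both $\varphi$ and $T$ are linear combinations of Herglotz functions, so $H$ is of bounded type. The same holds in $\mathbb C_-$. The second assertion now follows from (7) and (K).

If $\sigma(F)\le\ell<\tau(f)$, then $f(iy)\to0$, so $\varphi(iy)=O(e^{-\tau(f)h(iy)})$. Hence $F\varphi\to0$ along $i\mathbb R$, and the constant $H$ is zero. ∎

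## 3. Proofs of Theorems 1 and 2

### Step 1. Estimates for a pair

Let $(F,f)$ be a pair of level $m$. Then $F=w/(z\varphi)$ is of Cartwright class. The function $w$ is holomorphic in $\Omega$ and real in the gaps, with $w(0)=0$ and $w'(0)=m$. Its Herglotz representation is therefore
$$w(z)=cz+\int\Big(\frac1{x-z}-\frac1x\Big)d\nu(x),\qquad c\ge0,\quad \nu\ge0,\quad c+\int\frac{d\nu}{x^2}=m.$$
The absolutely continuous part of $\nu$ has density $xFg=|xF|$ on $E$. Together with Lemma 2, this gives
$$\|F\|\le m,\qquad|F\varphi|\le m|z|/|y|,\qquad\sigma(F)\le\tau(f).\tag{10}$$

### Step 2. Existence at every level

For a compact $K\subset\mathbb R\setminus\{0\}$ of positive measure, let $m_n(K)$ be the minimum of $\int_K|P|\,dx/|x|$ over real polynomials of degree at most $n$ with $P(0)=1$. Let $P$ be a minimizer and put $g=\operatorname{sgn}(xP)$ on $K$. Since $P\ne0$ a.e., the first variation gives
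$$\int_KQg\,\frac{dx}x=m_n(K)Q(0)\qquad(\deg Q\le n).$$

Define $\varphi$ by (2), with $K$ in place of $E$ and $\varphi(0)=m_n(K)$. Apply the last identity to $Q=P$ and to $Q(x)=(P(x)-P(z))/(x-z)$. The right side of (9) then vanishes, so
$$zP(z)\varphi(z)=\int_K|xP(x)|\Big(\frac1{x-z}-\frac1x\Big)dx.\tag{11}$$
Thus $(P,\tanh(\varphi/4))$ is a pair for $K$, of level $m_n(K)$.

Now fix $m>0$, and take $N$ so large that $E^N=E\cap[-N,N]$ has positive measure. The polynomials $(1-x^2/N^2)^k$ show that $m_n(E^N)<m$ for some $n$. Fix this $n$ and put $K_\lambda=E^N\cup[N,N+\lambda]$.

The function $\lambda\mapsto m_n(K_\lambda)$ is continuous, because the norms on the finite-dimensional space of polynomials vary continuously. It tends to infinity. Otherwise a subsequence of minimizers would converge to a nonzero polynomial integrable against $dx/x$ on $[N,\infty)$, which is impossible.

Choose $\lambda$ with $m_n(K_\lambda)=m$, and let $(P_N,f_N)$ be the corresponding pair. Along a subsequence, $f_N\to f$ locally uniformly in $\Omega$. Since $f(0)=\tanh(m/4)$, we have $0\not\equiv f\in\mathcal S$.

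By (10) and Lemma 3, along a further subsequence $P_N\to F$, a real entire function with $F(0)=1$. The limit $zF\varphi$ is a Herglotz function. The densities $g_N$ converge a.e. to $\mathbf 1_E\operatorname{sgn}(xF)$, and dominated convergence in (2) identifies this limit with $g$. So $(F,f)$ is a pair of level $m$.

### Step 3. Proof of Theorem 1

A competitor for $A(t)$ can be rotated so that $f(0)\ge0$, and then replaced by $(f(z)+\overline{f(\bar z)})/2$. Hence
$$A(\ell+)=\sup\{f(0):f\in\mathcal S,\ \tau(f)>\ell\}.\tag{12}$$

For such $f$, and $F\in\mathcal C(\ell)$ with $F(0)=1$, formula (8) gives $\varphi(0)\le\|F\|$. Thus $A(\ell+)\le\tanh(M(\ell)/4)$.

Conversely, let $\tanh(m/4)>A(\ell+)$ and take a pair $(F,f)$ of level $m$. By (12), $\tau(f)\le\ell$. By (10), $F\in\mathcal C(\ell)$ and $\|F\|\le m$. Thus $M(\ell)\le m$, which proves Theorem 1. ∎

### Step 4. Uniqueness of $f_m$

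Let $(F_1,f_1)$ and $(F_2,f_2)$ be pairs of level $m$. Let $H_{jk}$ be the function $H$ built from $F_j$ and $f_k$.

By (10) and Lemma 4, $H_{jj}$ is the constant $c_j=m-\|F_j\|\ge0$. So $F_j\varphi_j\to c_j$ along $i\mathbb R$.

Suppose $f_1\ne f_2$. Then $g_1\ne g_2$ on a set of positive measure, and
$$H_{12}(0)=m-\int_EF_1g_2\frac{dx}x>c_1,\qquad H_{21}(0)>c_2.\tag{13}$$

We claim that $H_{12}$ or $H_{21}$ is constant. We use the identity
$$(F_1\varphi_2)(F_2\varphi_1)=(F_1\varphi_1)(F_2\varphi_2)=w_1w_2/z^2.\tag{14}$$

Suppose first that the real entire function $H_{12}$ has positive exponential type. Then $F_1\varphi_2$ has positive mean type, by (K) and (7). By (14), $F_2\varphi_1$ has negative mean type, so $H_{21}$ is constant by Lemma 4. The same argument applies with the indices exchanged.

Suppose next that both have zero type. By (7), (10) and (14),
$$\min(|H_{12}|,|H_{21}|)\le2m|z|/|y|.$$
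Fact (B), applied to $(H_{12}-H_{12}(0))/z$ and $(H_{21}-H_{21}(0))/z$, proves the claim.

Say $H_{12}\equiv c$. By (13), $c>c_1\ge0$. By (14), $F_2\varphi_1\to c_1c_2/c$ along $i\mathbb R$. Lemma 4 gives $H_{21}\equiv c_1c_2/c\le c_2$, contradicting (13).

### Step 5. The rest of Theorem 2

By (10), $\tau(f_m)\le\ell$ implies $M(\ell)\le m$. By (8), $\tau(f_m)>\ell$ implies $m\le M(\ell)$. These two implications give the formula for $M(\ell)$. They also give monotonicity: if $\tau(f_m)<\tau(f_{m'})$, then $m'\le M(\tau(f_m))\le m$.

Let $F$ be extremal, with $m=M(\ell)\in(0,\infty)$. Take a maximizing sequence in (12) whose densities converge weak-$*$ in $L^\infty(E)$ to some $g$. Define $\varphi$ by (2) with $\varphi(0)=m$.

The identity $H\equiv0$ passes to the limit. At $z=0$ it reads $\int_EFg\,dx/x=m=\|F\|$, so $xFg=|xF|$ a.e. on $E$. Hence $F$ is real, $g=\operatorname{sgn}(xF)$, and $zF\varphi$ is a Herglotz function, as in (11). ∎

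## 4. Proof of Theorem 3

### The Abel equations

This subsection applies to every unbounded set that is regular at its finite points. Let $\gamma_k$ be a simple loop around $E_k$ that meets $\mathbb R$ only in gaps $0$ and $k$. These loops generate the homology of $\Omega$.

Apply the maximum principle to $\omega(\cdot,E_k)$ outside $\gamma_k$, and to $1-\omega(\cdot,E_k)$ inside. This gives
$$\operatorname{dist}(\omega(x,E_k),\mathbb Z)\le C_kG(x,0).\tag{15}$$
So the sums in (3) converge in $\mathbb R/\mathbb Z$.

The flux through $\gamma_k$, divided by $2\pi$, equals $\mu(E_k)$ for $h$. For $G(\cdot,x)$ it equals $\omega(x,E_k)$ modulo $1$. Thus (3) is exactly the condition for $f_{t,D}$ to be single-valued.

If $s>0$, then $f_{t,D}\in\mathcal S$. A Green potential has no positive harmonic minorant, so
$$\tau(f_{t,D})=t.\tag{16}$$

For the rest of this section, $E$ is as in Theorem 3.

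### Every $f_m$ comes from a solution

The Herglotz function $w$ has no nonreal zeros and has positive derivative in each gap. So the zeros $x_j$ of $f_m$ are real and simple, with at most one in each gap. There is none in gap $0$, because $w(0)=0$ and $f_m(0)\ne0$.

The density $g=\mathbf 1_E\operatorname{sgn}(xF)$ is piecewise constant, with locally finitely many jumps. At a point of $E$ that is not a jump, $|\operatorname{Im}\varphi|\to\pi$. At a jump, $|\operatorname{Re}\varphi|\to\infty$ logarithmically. In both cases $|f_m|\to1$.

Hence $-\log|f_m|-\sum_jG(\cdot,x_j)$ is a nonnegative symmetric harmonic function that vanishes continuously on $E$. By uniqueness of $h$, it equals $th$ for some $t\ge0$. Thus $f_m=f_{t,D}$.

### Every solution of size $s>0$ gives a pair

Let $f=f_{t,D}$. For real $x\in\Omega$ with $|x|>r$, the function $G(\cdot,x)$, extended by zero, is subharmonic in $|z|<r$. By (5) and Harnack's inequality,
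$$\sup_{|z|\le r/2}G(z,x)\le C_rG(0,x).$$
So the tails of $\sum_jG(\cdot,x_j)$ tend to zero locally uniformly in $\mathbb C$, and $|f|\to1$ at each point of $E$.

Define $R$ and $F$ by (4), with any permitted choice of the $y_j$, and put $y_0=0$. The branches are fixed by
$$R(z)=\exp\int_{\mathbb R}\big(\xi(x)-\mathbf 1_{x<0}\big)\Big(\frac1{x-z}-\frac1x\Big)dx,$$
where $\xi=\frac12$ on $E$, $\xi=1$ on $(a_j,y_j)$, and $\xi=0$ on $(y_j,b_j)$. Thus $R$ is holomorphic in $\Omega$, and $zR$ is a Herglotz function with boundary argument $\pi\xi$.

The zeros of $R$ cancel the poles of $1/f$. In the interior of $E$, both $R$ and $f^{-1}-f$ have purely imaginary boundary values, so $F$ continues across by reflection. At a finite endpoint $a$ we have $F=O(|z-a|^{-1/2})$, so the singularity is removable. Hence $F$ is real entire, and $F(0)=1$.

Put $\psi(\zeta)=\zeta/\sinh(\zeta/2)$. It is bounded and holomorphic on $|\operatorname{Im}\zeta|\le\pi$, positive on $\mathbb R$, and
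$$\operatorname{Re}\psi(\lambda\pm i\pi)=\pi/\cosh(\lambda/2)>0\qquad(\lambda\in\mathbb R).$$
So $|\arg\psi|<\pi/2$ in the strip. Since $f^{-1}-f=2/\sinh(\varphi/2)$,
$$w=zF\varphi=zR\,\psi(\varphi)/\sinh s.$$

The argument of $w$ is therefore a bounded harmonic function in $\mathbb C_+$. Its boundary values lie in $[0,\pi]$ both on $E$ and in the gaps. Thus $w$ is a Herglotz function.

Finally, $|f|=1$ on $E$ gives $g=\pm1$ a.e. there, and $\operatorname{Im}w\ge0$ then forces $g=\operatorname{sgn}(xF)$. So $(F,f)$ is a pair of level $4\operatorname{artanh}e^{-s}$.

### Conclusion

The function $f_{t,D}$ determines $(t,D)$, and the only solution of size $0$ is the trivial one. Existence, uniqueness and the formula for $M(\ell)$ now follow from Theorem 2 and (16). If $t(s)\le\ell$, the functions (4) are extremal by (10).

Conversely, an extremal $F$ forms a pair with $f$, by Theorem 2. Consider
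$$\rho=zF\,(f^{-1}-f)=2w/\psi(\varphi).$$
Its argument in $\mathbb C_+$ lies in $(-\pi/2,3\pi/2)$, and so do almost all of its boundary values.

On $E$, the function $\rho$ is purely imaginary, so its argument there is $\pi/2$. In gap $j$ it has the sign of the increasing function $w$. It is therefore negative on $(a_j,y_j)$ and positive on $(y_j,b_j)$ for some $y_j\in[a_j,b_j]$, and $y_j=x_j$ when $f$ has a zero in that gap.

So $\rho$ and $zR$ have the same argument, and they differ by a positive factor. The normalization $F(0)=1$ gives (4). ∎

## 5. Proof of Theorem 4

**Solutions exist for every $t\ge0$.** This is the standard surjectivity of the Abel map; compare [Wi, SY]. Divisors form a compact product of circles. By regularity, (15) and $W<\infty$, the sums in (3) are continuous on this product.

As $x$ traverses gap $j$, the function $\omega(x,E_k)$ modulo $1$ has winding number $\pm\delta_{jk}$. Place all $x_j$ with $j>n$ at endpoints. The first $n$ Abel sums then define a map of $n$-tori of degree $\pm1$, which is onto. So any finite set of the equations is solvable. By compactness, they are simultaneously solvable.

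Thus for every $t>0$ there is $f^t\in\mathcal S$ with $\tau(f^t)=t$ and $f^t(0)\ge e^{-t-W}$. Here $t$ is an index, and we write $\varphi^t=4\operatorname{artanh}f^t$.

**(a)** The bounds follow from Theorem 1. Let $(F_n)$ be a minimizing sequence. For each $t>\ell$, Lemma 4 gives
$$F_n(z)\varphi^t(z)=\int\frac{x}{x-z}\,d\nu_n(x),$$
where $\nu_n$ has total variation at most $\|F_n\|$. By Lemma 3, a subsequence of $(F_n)$ converges to an entire $F$ with $F(0)=1$.

Taking weak-$*$ limits of measures on $\mathbb R\cup\{\infty\}$, we get the same representation for $F\varphi^t$. Hence $F$ is of Cartwright class, and Lemma 2 gives $\sigma(F)\le t$ for every $t>\ell$. By Fatou's lemma, $F$ is extremal.

**(b)** Let $F\in\mathcal C(\ell)$ and $t>\ell$. Then $F=T/\varphi^t$, and $\varphi^t$ has bounded characteristic in $\Omega$. The function $T$ is a linear combination of Cauchy transforms of positive measures on $E$.

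A nonzero transform of this kind takes each real value only in the gaps, and at most once in each. Since $W<\infty$, these points satisfy the Blaschke condition in $\Omega$. Frostman's theorem [Ne, Ch. X] states that a meromorphic function in the disc has bounded characteristic if its $c$-points satisfy the Blaschke condition for a set of $c$ of positive capacity. Applied on the universal cover, it shows that $T$, and hence $F$, has bounded characteristic in $\Omega$. (See also [SY].)

Conversely, an entire function of bounded characteristic in $\Omega$ is of Cartwright class. It remains to compare the two growth conditions for such $F$, under (Y1).

Let $v(z)=\max(\log^+|F(z)|,\log^+|F(\bar z)|)$. Let $U$ be its least harmonic majorant in $\Omega$, and put $\beta=\inf_\Omega U/h$. Lemma 1 applies to $U-\beta h$ and to the Green potential $p=U-v$.

Let $L$ be either of the rays $\mathbb R_+$ and $i\mathbb R_+$. By Lemma 1 and Harnack's inequality, $U/h\to\beta$ along $L$.

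Suppose $\limsup_Lv/h<\beta$. Then $p\ge\varepsilon h$ far out on $L$, for some $\varepsilon>0$. Compare $p$ with the harmonic measure of $L\cap\{r\le|z|\le2r\}$ in $\mathbb C\setminus\mathbb R_-$. By scale invariance, $p\ge c\varepsilon h(ir)$ on $|z-ir|<r/4$ for large $r$, which contradicts Lemma 1.

So $\limsup_Lv/h=\beta$ on both rays. Each growth condition is therefore equivalent to $\beta\le\ell$.

**(c)** By Theorem 3, every solution with $t=\ell$ satisfies $e^{-s}\ge\tanh(M(\ell)/4)$. Solutions with $t=\ell+1/n$ satisfy $e^{-s}\le A(\ell+)$.

By compactness and continuity, the latter have a limit point that is a solution with $t=\ell$ and $e^{-s}\le A(\ell+)=\tanh(M(\ell)/4)$. This proves the formula. Since this solution has $t=\ell$, Theorem 3 describes all extremal functions. ∎

## 6. An example

The following example shows that the right limit in Theorem 1 is needed even for $\ell>0$. It also shows that the Widom condition cannot be dropped from the attainment statement in Theorem 4(a).

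**Proposition 5.** *Let*
$$J(z)=100\prod_{k\ge1}\Big(1+\frac z{100^k}\Big),\qquad E=J^{-1}([-1,1]),\qquad L=\operatorname{arcosh}100.$$
*Then $E$ is a system of intervals on the negative axis, and*
$$M(\ell)=4\operatorname{artanh}e^{-kL}\qquad\text{for }(k-1)L\le\ell<kL,\quad k=1,2,\dots$$
*The infimum is not attained for any $\ell\ge0$.*

*Proof.* Let $U_k=\{|z+100^k|<100^k/2\}$. Outside these discs, we estimate the factors of $J$ as follows:

* those with $100^k\le|z|/2$ have modulus at least $1$;
* those with $100^k\ge10|z|$ have a product of modulus at least $0.89$;
* at most one factor remains, and it has modulus at least $1/2$.

So $|J|>1$ outside the discs. By Rouché's theorem and symmetry, $E=\bigcup I_k$, where $I_k\subset U_k$ is an interval on which $J'$ has sign $(-1)^{k-1}$.

Let $f=J-\sqrt{J^2-1}$, with the branch $|f|<1$. Then $f\in\mathcal S$, $|f|=e^{-Lh}$, and $g=(-1)^k$ on $I_k$. Since $h(iy)/\log y\to\infty$, nonzero polynomials have $\sigma=0$.

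Put
$$P_n(z)=\prod_{j=1}^n\Big(1+\frac z{10\cdot100^j}\Big),\qquad\Pi_k=\prod_{j<k}100^{k-j}.$$
Then $\operatorname{sgn}(xP_n)=g$ on $I_1,\dots,I_{n+1}$. For $k>n$ and $z\in U_k$, estimating factor by factor gives
$$|P_n(z)|\le5^{1-k}\Pi_k,\qquad|J(z)|\ge50\cdot3^{1-k}\Pi_k\,|1+z/100^k|.$$
The second bound gives $\int_{I_k}dx/|x|\le3^{k-1}/\Pi_k$. Hence $\int_{I_k}|P_n|\,dx/|x|\le(3/5)^{k-1}$.

So $P_n\in\mathcal C(0)$, and (8) gives
$$\|P_n\|\le\varphi(0)+2\sum_{k>n+1}(3/5)^{k-1}\longrightarrow4\operatorname{artanh}e^{-L}.$$
By Theorem 1, $A(0+)\le e^{-L}=A(L)$. Thus $A=e^{-L}$ on $(0,L]$. Multiplication and division by $f$ give $A(\ell+L)=e^{-L}A(\ell)$, and the formula for $M$ follows.

Finally, suppose $F$ is extremal for some $\ell\in[(k-1)L,kL)$. Apply Lemma 4 to the $k$-th power of $f$, and put $\varphi_k=4\operatorname{artanh}(f^k)$. Since $\varphi_k(0)=\|F\|$, the argument of Step 5 shows that $zF\varphi_k$ is a nonzero Herglotz function. Its modulus at $iy$ is therefore at least $c/y$ for large $y$. This gives
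$$|F(iy)|\ge c'y^{-2}e^{kLh(iy)}.$$
Hence $\sigma(F)\ge kL>\ell$, a contradiction. ∎

## References

[AZ] G. Alpan, M. Zinchenko, *A four-way Szegő theorem for $L^p$ extremal polynomials on subsets of $\mathbb R$*, arXiv:2608.17321.

[Be] M. Benedicks, *Positive harmonic functions vanishing on the boundary of certain domains in $\mathbb R^n$*, Ark. Mat. 18 (1980).

[BLY] R. Bessonov, M. Lukić, P. Yuditskii, *Reflectionless canonical systems, II*, arXiv:2011.05266.

[CSYZ] J. S. Christiansen, B. Simon, P. Yuditskii, M. Zinchenko, *Asymptotics of Chebyshev polynomials, II. DCT subsets of $\mathbb R$*, Duke Math. J. 168 (2019).

[dB] L. de Branges, *Hilbert Spaces of Entire Functions*, Prentice-Hall, 1968.

[EY] B. Eichinger, P. Yuditskii, *Ahlfors problem for polynomials*, Sb. Math. 209 (2018).

[KN] M. G. Krein, A. A. Nudelman, *The Markov Moment Problem and Extremal Problems*, AMS, 1977.

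[Le] B. Ya. Levin, *Majorants in classes of subharmonic functions, I–III*, Teor. Funktsii Funktsional. Anal. i Prilozhen. 51–52 (1989).

[Ne] R. Nevanlinna, *Analytic Functions*, Springer, 1970.

[Pe] F. Peherstorfer, *Orthogonal polynomials in $L^1$-approximation*, J. Approx. Theory 52 (1988).

[Po] Ch. Pommerenke, *Über die analytische Kapazität*, Arch. Math. 11 (1960).

[SY] M. Sodin, P. Yuditskii, *Almost periodic Jacobi matrices with homogeneous spectrum, infinite-dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions*, J. Geom. Anal. 7 (1997).

[VY1] A. Volberg, P. Yuditskii, *Kotani–Last problem and Hardy spaces on surfaces of Widom type*, arXiv:1210.7069.

[VY2] A. Volberg, P. Yuditskii, *Mean type of functions of bounded characteristic and Martin functions in Denjoy domains*, arXiv:1406.7737.

[Wi] H. Widom, *Extremal polynomials associated with a system of curves in the complex plane*, Adv. Math. 3 (1969).

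[Y1] P. Yuditskii, *On $L^1$ extremal problem for entire functions*, arXiv:1204.4620. Theorem numbers refer to this version.

[Y2] P. Yuditskii, *Direct Cauchy Theorem and Fourier integral in Widom domains*, arXiv:1812.00612.
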